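# The Limits of Distributed Estimation for Semi-parametric Binary Response Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiround algorithms remove the constraint on the number of machines in many distributed estimation problems, including the binary response model with smooth densities. This paper asks whether they can do so in Manski's original cube-root problem, where the densities are only bounded. We allow arbitrary messages and unlimited local computation, and let the dimension $p$ grow. We prove two results over an explicit range of the number of machines. (1) Under curvature conditions that give the pooled rate $(p/n)^{1/3}$, the constraint cannot be removed: with a polynomial communication budget and any number of rounds, no protocol does much better than a single machine. (2) If the densities are also bounded below near the decision boundary, the pooled rate is attainable, and $\log n/\log(2+\log n/\log p)$ rounds are necessary and sufficient up to constants, for $p\ge(\log n)^6$. When $p$ is a power of $n$ this is $\log n$, so Newton-type convergence is impossible, even for Gaussian covariates.

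## 1 Introduction

Binary outcomes are common in economics and medicine, and the noise distribution behind them is rarely known. Manski (1975) therefore proposed a model that restricts only the median of the noise. We study it in the form

$$Y=\operatorname{sign}(X+Z^\top\beta^*+\epsilon),\qquad \operatorname{median}(\epsilon\mid Z)=0,\qquad \beta^*\in\mathbb R^p,\tag{1}$$

where $\epsilon$ and $X$ are independent given $Z$. The coefficient $\beta^*$ maximizes the score $Q(\beta)=\mathbb E[Y\,\mathbb I(X+Z^\top\beta\ge0)]$. From $n$ observations it can be estimated at the cube-root rate $\delta_n=(p/n)^{1/3}$ (Kim and Pollard, 1990; Mukherjee, Banerjee and Ritov, 2019).

Suppose now that the $n=mL$ observations are stored on $L$ machines, with $m$ on each. One machine alone attains $\delta_m=(p/m)^{1/3}$. Averaging the local estimators is justified only under a constraint on $L$ (Shi, Lu and Song, 2018), and in cube-root problems it can have a much larger maximal risk than pooling (Banerjee, Durot and Sen, 2019).

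Chen, Jing, Liu and Zhang (2022) asked whether multiround methods can remove the constraint in nonstandard problems. For model (1) they showed that they can, provided that the covariate and noise densities have at least two bounded derivatives. Their smoothed Newton method then reaches the rate of Horowitz (1992) in $O(\log\log n)$ rounds.

Cube-root estimation on pooled data needs no derivative bounds, so their result leaves the question open for the original problem. We answer it in growing dimension. The contributions are as follows.

- **The constraint cannot be removed in general.** Fix any polynomial in $p$ as the total communication budget, and any $\gamma>0$. There is a class of models, with bounded densities and a well-conditioned score, on which pooling attains $\delta_n$ but every protocol has error at least $p^{-\gamma}\delta_m$ once $m$ is large. The number of rounds is unrestricted (Corollary 3.3).

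- **When it can be removed, we determine the number of rounds.** With densities bounded below near the decision boundary, the optimal number of rounds is of order $\log n/\log(2+\log n/\log p)$ (Corollary 3.6). In the optimal protocol each machine sends at most one $p$-vector. The lower bound permits much longer messages.

- **The range of $L$ is essentially sharp.** The lower bounds extend to $L\approx m^2$, up to powers of the dimension and message length. Beyond that point a bounded number of rounds suffices (Proposition 3.7).

Three difficulties arise in the lower bounds. A machine may hold nearly enough data to solve the problem alone, and its message may be far longer than the parameter. Machines may reuse their data in every round. Finally, the median restriction must hold exactly while the location of the median stays hidden at every scale. We treat these with an information inequality (Lemma A.1), a stopping argument (Section A.4) and a multiscale construction (Section A.2).

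Section 2 defines protocols and presents the estimator. Section 3 states the results and Section 4 concludes. All proofs are in the Appendix.

### 1.1 Related works

Multiround methods for smooth losses were developed by Shamir, Srebro and Zhang (2014) and Jordan, Lee and Yang (2019). For univariate isotonic regression, Banerjee and Durot (2019) recover the pooled behavior by sending more than $n^{1/3}$ numbers per machine. The round lower bounds of Arjevani and Shamir (2015) and Woodworth et al. (2021) concern convex optimization and, beyond one round, restrict the local computations.

For arbitrary messages, Braverman et al. (2016) bound the number of bits by changing one machine at a time. Dudeja and Hsu (2022) obtain such bounds for tensor PCA and related problems with a hidden direction. Dagan and Feldman (2020) use moment matching to rule out one-round learning of large-margin halfspaces. These are the closest lower bounds. We know of none for multiround protocols in model (1).

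Several of our ingredients are borrowed. Lemma A.1 starts from the Fisher information bound of Barnes, Han and Özgür (2020). Hiding a direction by matching Gaussian moments is due to Diakonikolas, Kane and Stewart (2017), and Diakonikolas et al. (2022) applied it to biased halfspaces with label noise. Chains of directions revealed one per round go back to Nemirovski (1994). Our estimator uses shrinking bandwidths, as do Chen et al. (2022). It also uses polynomial approximation to save interaction (Zheng, Mou and Wang, 2017) and assigns random pieces of derivative information to machines (Salehkaleybar, Sharifnassab and Golestani, 2021).

### 1.2 Notation

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_q$ for an $L^q$ norm, and $\varphi$ for the standard normal density. For discrete laws, $H^2(P,P')=\sum(\sqrt P-\sqrt{P'})^2$. The positive constants $c,C$ may change from line to line, and $\asymp$ denotes equality up to such constants. Throughout, $p\ge2$.

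## 2 Methodology

### 2.1 Preliminaries

The observations are i.i.d. from (1). In each round of a *protocol*, the machines write simultaneously on a public board. A message may be any function of the machine's data, its private randomness, the public randomness and the board. Its length, possibly zero, is determined by the board and the public randomness. Each machine writes at most $b\ge1$ bits in total. The estimator $\widehat\beta$ is any function of the final board and the public randomness. Broadcasts from a central server are thus free.

For a class $\mathcal P$ of distributions, define

$$\mathcal R_T(\mathcal P)=\inf\Big\{r:\ \text{some $T$-round protocol has }\sup_{P\in\mathcal P}P(\|\widehat\beta-\beta^*\|>r)\le\tfrac14\Big\},$$

and let $\mathcal R_\infty=\inf_T\mathcal R_T$.

### 2.2 A multiround estimator

Let $K(y)\propto(\sin(y/6)/y)^6$ be a probability density, and consider the smoothed gradient

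$$G_h(\beta)=\mathbb E\Big[\frac1hK\Big(\frac{X+Z^\top\beta}h\Big)YZ\Big].$$

A gradient step, with $h$ proportional to the current error, reduces the error by a constant factor. Early steps need only a few machines. We use the spare ones to sample Taylor coefficients of $G_h$, which lets the server take several steps per round.

The constants $C_0,C_1,c_1,k_0,S_*$ and $\theta<1$ are chosen in Section B.2. Put

$$r_i=C_0\delta_m\theta^i,\qquad h_i=c_1r_i,\qquad S_i=L\theta^{3i},\qquad I=\min\{i\ge0:S_i<S_*\}.$$

Assign to the steps $i<I$ disjoint groups $\mathcal G_i\subset\{2,\dots,L\}$ of $\lfloor L/\sqrt{S_i}\rfloor$ machines.

**Algorithm 1.** Machine 1 sends its local estimator $\beta^{(0)}$ from Proposition 3.1. Set $i_0=0$. While $i_0<I$, run the following round.

1. Let $k$ be the largest integer with $(C_1pk)^k\le S_{i_0}^{1/8}$. If $k\ge k_0$, the round covers all steps $i_0\le i<I$ with $r_{i_0}/r_i\le\sqrt{k/k_0}$. Otherwise set $k=1$ and cover only step $i_0$.

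2. For each covered step $i$, each machine in $\mathcal G_i$ draws $j\in\{0,\dots,k-1\}$ and $a_1,\dots,a_j\in\{1,\dots,p\}$ uniformly and independently, using public randomness. It sends the following sum over its data, with $O(\log n)$ bits per coordinate:
$$U=\frac1{mh_i\,j!}\sum K^{(j)}\Big(\frac{X+Z^\top\beta^{(i_0)}}{h_i}\Big)Z_{a_1}\cdots Z_{a_j}\,YZ.$$

3. For each covered step $i$ in turn, the server sets $e=(\beta^{(i)}-\beta^{(i_0)})/h_i$. It computes the average $\widehat G_i$ of $kp^je_{a_1}\cdots e_{a_j}U$ over $\mathcal G_i$, and sets $\beta^{(i+1)}=\beta^{(i)}+c_1\widehat G_i$.

4. Advance $i_0$ to the first step not yet covered.

The output is $\beta^{(I)}$.

## 3 Theoretical results

Let $\rho(\cdot\mid Z)$ and $f(\cdot\mid Z)$ be the conditional densities of $\zeta=X+Z^\top\beta^*$ and of $\epsilon$. Fix $\kappa\ge1$.

**Assumption 1.** Both densities are continuous and bounded by $\kappa$. Also $\|\beta^*\|\le1$, and $\mathbb E\exp\{(v^\top Z)^2/\kappa^2\}\le2$ for all unit vectors $v$.

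**Assumption 2.** We have $V:=2\mathbb E[\rho(0\mid Z)f(0\mid Z)ZZ^\top]\succeq\kappa^{-1}I_p$, and $Q(\beta^*)-Q(\beta)\ge\kappa^{-1}\|\beta-\beta^*\|^2$ for $\|\beta\|\le1$.

**Assumption 3.** There is a function $a(Z)\ge0$ with $\mathbb E[a(Z)^2ZZ^\top]\succeq\kappa^{-1}I_p$ such that $\min\{\rho(u\mid Z),f(u\mid Z)\}\ge a(Z)$ for $|u|\le1/\kappa$.

Let $\mathcal P_\kappa$ be the class satisfying Assumptions 1 and 2, and $\mathcal P_\kappa^+$ the subclass that also satisfies Assumption 3. Assumption 2 is the usual curvature condition of cube-root theory. Assumption 3 asks that the curvature persist in a fixed neighborhood. It follows from the first two, with a larger $\kappa$, when the densities have uniformly bounded derivatives.

With pooled data, Assumption 3 is unnecessary. The following benchmark is essentially known (Mukherjee et al., 2019).

**Proposition 3.1.** *Let $\Theta$ be a subset of the unit ball that contains $\beta^*$. Let $\widehat\beta$ maximize the empirical score of $n$ observations over a maximal $\delta_n$-separated subset of $\Theta$. For every $\alpha>0$ there is $C=C(\kappa,\alpha)$ such that $P(\|\widehat\beta-\beta^*\|>C\delta_n)\le\alpha$ for all $P\in\mathcal P_\kappa$.*

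Our lower bounds are expressed through

$$N=\min\Big\{L,\ \Big(\frac{m^2}{Lb^6p^{17}}\Big)^{1/5}\Big\},\qquad \sigma_{k,T}=\frac{c_0}{k\,T^4\,(Lbp)^{2/k}},\tag{2}$$

where $c_0>0$ is a small absolute constant. Roughly, $N$ is the factor of the sample size that is lost. If $m\ge(Lbp^3)^3$, then $N=L$ and $N^{1/3}\delta_n=\delta_m$.

### 3.1 The constraint on the number of machines

**Theorem 3.2.** *For every integer $k\ge2$ there is $\kappa_k<\infty$ such that, if $N\ge1$ and $p\,\sigma_{k,1}\ge1$, then*

$$\mathcal R_\infty(\mathcal P_{\kappa_k})\ge c_0k^{-6}(\sigma_{k,1}N)^{1/3}\delta_n.$$

Taking $k=\lceil2(D+1)/\gamma\rceil$ gives the first main conclusion.

**Corollary 3.3.** *For every $D\ge1$ and $\gamma\in(0,1)$ there are $\kappa$ and $p_0$ such that, if $p\ge p_0$, $Lb\le p^D$ and $m\ge(Lbp^3)^3$, then*

$$\mathcal R_\infty(\mathcal P_\kappa)\ge p^{-\gamma}\,(p/m)^{1/3}.$$

Pooling improves on one machine by the factor $L^{1/3}$. Gradients, Hessians, local estimators and all other summaries within the budget improve on it by at most a constant times $p^\gamma$.

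**Remark 1.** In the hard models, $Z$ is standard normal and $X$ is an independent normal variable with a short interval smoothly cut out. Mixing the law of $X$ with $\mathcal N(0,1)$, with weight $n^{-2}$, makes its density positive without affecting the conclusion. All densities are infinitely differentiable, but their derivatives grow with $n$. The constant $\kappa$ depends on $D$ and $\gamma$.

### 3.2 The number of rounds

Under Assumption 3 the pooled rate becomes attainable, but each round makes limited progress.

**Theorem 3.4.** *There is an absolute constant $\kappa_0$ such that, for all integers $k\ge2$ and $T\ge1$ with $N\ge1$ and $p\,\sigma_{k,T}\ge1$,*

$$\mathcal R_T(\mathcal P^+_{\kappa_0})\ge(c_0k^{-6})^{T+1}(\sigma_{k,T}N)^{1/3}\delta_n.$$

*This holds even if $(X,Z)$ is standard normal and all $n$ covariate vectors are public.*

**Theorem 3.5.** *There is $C_\kappa$ such that the following holds for $m\ge C_\kappa p$ and every $L$. Algorithm 1 uses at most $C_\kappa p\log n$ bits per machine and at most*

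$$2+\frac{C_\kappa\log L}{\log(2+\log L/\log p)}$$

*rounds. Under every $P\in\mathcal P_\kappa^+$, its error is at most $C_\kappa\delta_n$ with probability at least $3/4$.*

The two theorems match. Let $T^*$ be the least $T$ with $\mathcal R_T(\mathcal P_\kappa^+)\le C_\kappa\delta_n$.

**Corollary 3.6.** *Fix $\kappa\ge\kappa_0$ and $\gamma>0$. If $p\ge(\log n)^6$, $b\ge C_\kappa p\log n$ and $N\ge n^\gamma$, then for large $n$*

$$T^*\asymp\frac{\log n}{\log(2+\log n/\log p)},$$

*with constants depending only on $\kappa$ and $\gamma$.*

Thus $T^*\asymp\log n$ when $p$ is a power of $n$, and $T^*\asymp\log n/\log\log n$ when $p$ is a power of $\log n$. The derivative bounds of Chen et al. (2022) are therefore essential to their $O(\log\log n)$ round count.

**Remark 2 (Superefficiency).** Take $k=\lceil\log(Lbp)\rceil$ in Theorem 3.4. If $N=L$ and $p\ge CT^4\log(Lbp)$, then

$$\mathcal R_T(\mathcal P^+_{\kappa_0})\ge\{C\log(Lbp)\}^{-6T-7}\,\delta_m.$$

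The poor uniform performance of averaging is thus unavoidable in growing dimension. Any one-shot method, and any method with a fixed number of rounds, gains only a polylogarithmic factor over one machine.

### 3.3 Very many machines

The condition $N\ge1$ reads $L\le m^2/(b^6p^{17})$. We have not optimized the powers of $b$ and $p$, but the power of $m$ cannot be increased.

**Proposition 3.7.** *Fix $\kappa$ and $\gamma>0$. There is $C$ such that $\mathcal R_T(\mathcal P_\kappa)\le C\delta_n$ whenever $n\ge C$, $T\ge C$, $b\ge Cp\log^2n$ and $L\ge pm^2n^\gamma$.*

In this regime a machine has so few observations near the decision boundary that it can send them all.

## 4 Conclusion and future works

In growing dimension, the conditions for pooled cube-root estimation do not suffice for distributed estimation, however many rounds are used. A local lower bound on the densities restores the pooled rate, and Corollary 3.6 gives its cost in rounds.

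Three questions remain. Corollary 3.6 does not cover $p<(\log n)^6$, and in particular our lower bounds do not treat fixed dimension. We do not know the exact role of $b$ and $p$ in the transition near $L=m^2$. We also have not determined, for a fixed $\kappa$, the least communication budget that attains the pooled rate on $\mathcal P_\kappa$.

## Appendix A. Proof of the lower bounds

Constants in this appendix are absolute unless stated otherwise.

### A.1 Two information lemmas

**Lemma A.1.** *Let $M$ be a randomized function of $y\in\{\pm1\}^m$ with at most $2^b$ values. Let $P_\mu$ be its law when $y$ has independent coordinates with mean $\mu$. Let $\mu^0,\mu^1$ be random vectors in $[-\frac14,\frac14]^m$ and put $D=\mu^1-\mu^0$. Given these vectors, let $W^s\in\{\pm\frac12\}^m$ have independent coordinates with mean $\mu^s=\mu^0+sD$. Then*

$$\mathbb EH^2(P_{\mu^0},P_{\mu^1})\le b\sup_{0\le s\le1}\mathbb E\big\|\mathbb E[DD^\top\mid W^s]\big\|.$$

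*Proof.* Put $F_z(\mu)=P_\mu(M=z)$ and let $\mu\in[-\frac12,\frac12]^m$. Then $\nabla F_z/F_z=\mathbb E[S\mid M=z]$, where $S_i=(y_i-\mu_i)/(1-\mu_i^2)$. By Jensen's inequality and Hoeffding's lemma,

$$a^\top\nabla F_z/F_z\le\tfrac89\|a\|^2+\log(1/F_z)\quad\text{for all }a\in\mathbb R^m.$$

Hence $\|\nabla F_z/F_z\|^2\le\frac{32}9\log(1/F_z)$. The entropy of $M$ is at most $b\log2$, so

$$\sum_z\|\nabla F_z(\mu)\|^2/F_z(\mu)\le3b.\tag{3}$$

Both $F_z$ and $\nabla F_z$ are multilinear. Their values at $\mu^s$ are therefore the conditional means of their values at $W^s$. Differentiate $\sqrt{F_z(\mu^s)}$ in $s$, and use Cauchy–Schwarz and the convexity of $(x,x')\mapsto x^2/x'$. This gives

$$\mathbb EH^2\le\frac14\int_0^1\mathbb E\sum_z\frac{(D^\top\nabla F_z(\mu^s))^2}{F_z(\mu^s)}\,ds\le\frac14\int_0^1\mathbb E\sum_z\frac{(D^\top\nabla F_z(W^s))^2}{F_z(W^s)}\,ds.$$

Condition on $W^s$ and apply (3) at $\mu=W^s$. ∎

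**Lemma A.2.** *Let $(\Lambda_i)$ be a finite adapted nonnegative sequence with conditional means one. The probability that some partial product leaves $[\frac12,2]$ is at most $115\sum_i\mathbb E(\sqrt{\Lambda_i}-1)^2$.*

*Proof.* Put $x_i=\sqrt{\Lambda_i}-1$ and $\Sigma=\sum\mathbb Ex_i^2$. We have $\mathbb E[x_i\mid\text{past}]=-\frac12\mathbb E[x_i^2\mid\text{past}]$. So the partial sums of the $x_i$ split into a martingale of variance at most $\Sigma$ and a monotone drift of expected size $\Sigma/2$.

By the Kolmogorov and Markov inequalities, the martingale, the drift and $\sum x_i^2$ all stay within $1/10$ of zero, except with probability $(100+5+10)\Sigma$. On that event $|\log(1+x_i)-x_i|\le x_i^2$. Each partial product then has logarithm at most $0.6<\log2$ in absolute value. ∎

### A.2 Construction of the hard models

Fix $k\ge2$. Call a function *null* in some of its arguments if, for all values of the others, it is orthogonal under the standard Gaussian law to every polynomial of degree less than $k$ in those arguments. It is then null in any larger set of arguments.

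Fix a smooth even $B:\mathbb R\to[0,1]$ that equals 1 on $[-1,1]$ and 0 outside $(-2,2)$. Put $\nu=1/(3k^2)$.

**Lemma A.3.** *(a) There is a smooth function $\Psi(s,g)$, null in $g$, with $|\Psi|\le C$ and $|\partial_s\Psi|\le Ck^2$. It equals 1 when $|s+g|\le\nu$ and 0 when $|s+g|\ge2$.*

*(b) For $R\ge Ck$ there is a function $\omega_R$, vanishing outside $[-R,R]$ and within $e^{-R}$ of 1 inside, such that $1-\omega_R(g)$ and $g(1-\omega_R(g))$ are null.*

*Proof.* (a) By the extremal property of Chebyshev polynomials, every polynomial $q$ of degree less than $k$ satisfies

$$|q(0)|\le\Big(\frac{k+1}{k-1}\Big)^k\sup_{[k^{-2},1]}|q|\le9\sup_{[k^{-2},1]}|q|.$$

By Hahn–Banach, some signed measure $\pi$ on $[3\nu,1]$ with total variation at most 9 has $\int q\,d\pi=q(0)$ for all such $q$. Put

$$\Psi_+(s,g)=B\Big(\frac{s+g}\nu\Big)-\int B\Big(\frac{s+g-t}\nu\Big)\frac{\varphi(g-t)}{\varphi(g)}\,\pi(dt).$$

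Substituting $g\mapsto g+t$ in the second term shows that $\Psi_+$ is null. It takes the stated values for $|s+g|\le\nu$ and $|s+g|\ge2$. For $s\ge-1$ we have $g\le3$ on its support, so $\varphi(g-t)/\varphi(g)\le e^3$ and both bounds hold. Take $\Psi=\chi(s)\Psi_+(s,g)+(1-\chi(s))\Psi_+(-s,-g)$, where $\chi$ rises smoothly from 0 to 1 on $[-1,1]$.

(b) Let $P_j$ be the orthonormal Legendre polynomials on $[-1,1]$ and let $G\sim\mathcal N(0,1)$. Put

$$\omega_R(g)=\mathbb I(|g|\le R)+\frac{\mathbb I(|g|\le1)}{\varphi(g)}\sum_{j=0}^kP_j(g)\,\mathbb E[P_j(G)\mathbb I(|G|>R)].$$

Then $\mathbb E[(1-\omega_R(G))P_j(G)]=0$ for $j\le k$. Since $|P_j(y)|\le\sqrt{j+1}\,(2\max\{1,|y|\})^j$, the second term is at most $(Ck)^{k/2+2}e^{-R^2/4}\le e^{-R}$ in absolute value. ∎

Let $A=C_2k^4$ with $C_2$ large, and let $\tau=\nu/A$. For $h\in(0,1]$ put $\Delta_j=\tau^jh$ and $\Delta=\Delta_1$. For real variables $x,g_1,\dots,g_J$, define

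$$u_j=x+\sum_{i\le j}\Delta_ig_i,\qquad s_j=\frac{u_{j-1}}{\Delta_j},\qquad\Gamma_t=\sum_{j\le t}2^{-j}|g_j|.$$

Let $\Psi_1=B(s_1/A)$ and $\Psi_j=\Psi(s_{j-1},g_{j-1})$ for $j\ge2$. Since $s_{j-1}+g_{j-1}=\tau s_j$,

$$\Psi_j=1\text{ if }|s_j|\le A,\qquad\Psi_j=0\text{ if }|s_j|\ge2/\tau,\qquad|\partial_x\Psi_j|\le Ck^2/|u_{j-1}|.\tag{4}$$

The functions $\chi_a(s)=B(s/4^a)-B(s/4^{a-1})$, $a\in\mathbb Z$, form a partition of unity on $s\ne0$. On the support of $\chi_a$ we have $\sqrt{|s|/2}\le2^a\le2\sqrt{|s|}$. Define

$$\Omega_{j,t}=\sum_a\chi_a(s_j)\prod_{i=j}^t\omega_{2^{a+i-j}}(g_i),\qquad\xi_t=u_t-\sum_{j=1}^t\Delta_jg_j(1-\Psi_j)\Omega_{j,t},\tag{5}$$

and $w_t=\xi_t-x$. By (4), $\Omega_{j,t}$ is needed only for $|s_j|\ge A$, where Lemma A.3(b) applies. There $|\Omega_{j,t}|\le C$ and $|\partial_x\Omega_{j,t}|\le C/|u_{j-1}|$.

The idea is that $\xi_t$ equals the true index $u_t$ near its root, while the effect of $g_j$ is cancelled farther away. To detect $g_j$, one must look within distance about $\Delta_{j-1}$ of the root, and at finer resolution than that. This requires knowing $g_{j-1}$.

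**Lemma A.4.** *(a) $\xi_t=0$ when $u_t=0$, and $|\partial_xw_t|\le1/4$.*

*(b) $|w_t|\le C\Delta\Gamma_t$. If $x$ has density at most 1 and the $g_j$ are standard normal, all independent, then $\mathbb E|w_t|^q\le(Ch\sqrt q)^q\,h$ for $q\ge2$.*

*(c) For $1\le t\le j\le J$, $\xi_J-\xi_j$ is null in $(g_t,\dots,g_J)$. For $|x|\ge2A\Delta$, $\xi_1-\xi_0$ is null in $g_1$.*

*Proof.* (a) On the support of the $j$th term of $\xi_t$ in (5), we have $|s_j|\ge A$ and $|g_i|\le2^{i-j+1}\sqrt{|s_j|}$ for $j\le i\le t$. Hence

$$|u_t-u_{j-1}|\le4\Delta_j\sqrt{|s_j|}\le|u_{j-1}|/2,$$

and in particular $|u_t|\ge A\Delta_j/2$. This proves the first claim. By (4), the derivative of the term is at most $Ck^2|s_j|^{-1/2}\le Ck^2(\Delta_j/|u_t|)^{1/2}$ in absolute value. Summing over the $j$ with $\Delta_j\le2|u_t|/A$ gives $Ck^2/\sqrt A\le1/4$.

(b) We have $w_t=\sum_j\Delta_jg_j\{\Psi_j+(1-\Psi_j)(1-\Omega_{j,t})\}$ and $\sum_j\Delta_j|g_j|\le2\Delta\Gamma_t$. This gives the first bound.

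Suppose that $|x|\ge16\Delta(\tau^{-1}+\Gamma_t^2)$. Then $|s_j|\ge4^{j-1}|x|/(2\Delta)$, so every $\Psi_j$ vanishes. Each radius in (5) satisfies

$$2^{a+i-j}\ge2^{i-2}\sqrt{|x|/\Delta}\ge2^i\Gamma_t\ge|g_i|.$$

Therefore $|w_t|\le C\Delta\Gamma_t\exp(-\frac12\sqrt{|x|/\Delta})$ in this region. Integrating over $x$ gives $\mathbb E|w_t|^q\le(C\Delta)^q\Delta\,\mathbb E[\Gamma_t^q(\tau^{-1}+\Gamma_t^2)]$. Finally, $\Gamma_t$ is sub-Gaussian with an absolute constant, and $\Delta/\tau=h$.

(c) Write

$$\xi_{t+1}-\xi_t=\Delta_{t+1}g_{t+1}\Psi_{t+1}+\Delta_{t+1}g_{t+1}(1-\Psi_{t+1})(1-\Omega_{t+1,t+1})+\sum_{j\le t}\Delta_jg_j(1-\Psi_j)(\Omega_{j,t}-\Omega_{j,t+1}).$$

The first term is null in $g_t$ if $t\ge1$. It vanishes if $t=0$ and $|x|\ge2A\Delta$. The other terms are null in $g_{t+1}$ by Lemma A.3(b). Sum these increments. ∎

**The models.** Let $Z\sim\mathcal N(0,I_p)$, and take $J$ disjoint blocks of $d=\lfloor p/J\rfloor$ coordinates. Let $v_1,\dots,v_J$ be independent uniform unit vectors supported on these blocks. Put

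$$x=X,\qquad g_j=v_j^\top Z,\qquad\beta_t=\sum_{j\le t}\Delta_jv_j,$$

so that $u_t=X+Z^\top\beta_t$. The variable $X$ is independent of $Z$. In the *Gaussian design* it is standard normal. In the *gap design*, used only with $J=1$, its density is proportional to $\varphi(x)\{1-B(x/(2A\Delta))\}$.

Fix a smooth odd $\psi$ with $\psi(u)=u/4$ on $[-1,1]$, $0<\psi'\le1$ and $\psi(\infty)=1$. Let $\mathcal E_t=\{\Delta\Gamma_t\le c_2\}$ with $c_2$ small. The *model of level $t$* is

$$\mathbb E[Y\mid X,Z]=\begin{cases}\psi\big(X+B(4X)w_t\big)&\text{on }\mathcal E_t,\\ \psi(u_t)&\text{otherwise.}\end{cases}\tag{6}$$

**Lemma A.5.** *Model (6) has the form (1) with $\beta^*=\beta_t$. It belongs to $\mathcal P_{\kappa_0}^+$ in the Gaussian design, and to $\mathcal P_{\kappa_k}$ in the gap design with $t=1$.*

*Proof.* The event $\mathcal E_t$ depends only on $Z$. On it, $|Z^\top\beta_t|\le2c_2\le1/4$ and $|w_t|\le Cc_2$. By Lemma A.4(a), the argument of $\psi$ in (6) therefore vanishes at $u_t=0$ and has $X$-derivative in $[\frac12,\frac32]$. Equating (6) with $1-2F(-u_t\mid Z)$ defines a distribution function $F$ with median zero. Its density is smooth, at most 1, and at least $1/16$ on $[-\frac12,\frac12]$.

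Assumption 1 follows. In the Gaussian design, Assumption 3 holds with $a(Z)=c\,\mathbb I(|Z^\top\beta^*|\le3)$.

For Assumption 2, let constants depend on $k$ in the gap design. Fix a unit vector $e$. With probability at least $c$ we have $c\le|e^\top Z|\le C$, $|Z^\top\beta^*|\le C$ and, in the gap design, $|g_1|\ge8A$. On this event $\rho(u\mid Z)\ge c$ for $|u|\le2C$. The only exception, in the gap design, is an interval of length $8A\Delta$ at distance at least $4A\Delta$ from zero. Hence $e^\top Ve\ge c$.

For $\delta\le2$, the difference $Q(\beta^*)-Q(\beta^*+\delta e)$ is the expected integral of $|\mathbb E[Y\mid\zeta=u,Z]|\rho(u\mid Z)$ over the interval between $0$ and $-\delta e^\top Z$. On the same event, the integrand is at least $c|u|$ on at least one third of that interval. So the difference is at least $c\delta^2$. ∎

It is convenient to replace (6) by

$$\eta_t=\psi(X)+\tfrac14\mathbb I(\mathcal E_t)B(4X)w_t,$$

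which agrees with (6) on $\mathcal E_t$. This changes the law of the whole sample, in total variation, by at most

$$nP(\mathcal E_J^c)\le2ne^{-c/h^2}\le CLmh^5.\tag{7}$$

Note that $\eta_t$ depends on the hidden directions only through $v_1,\dots,v_t$. It equals $\psi(X)$ if $|X|>1/2$, and lies in $[-\frac14,\frac14]$ otherwise.

### A.3 Changing one machine

Fix a protocol. Condition on $v=(v_1,\dots,v_J)$, all covariates and the public randomness, and let $\overline{\mathbb E}$ denote the average over these. Let $P^j$ be the law of the board when all labels are drawn with means $\eta_j$. Let $P^{i;\ell\to j}$ be its law when machine $\ell$ uses $\eta_j$ and the others use $\eta_i$. Put

$$\lambda=2+mh^3,\qquad\varepsilon=b\Big\{Jmh^3(Ck\lambda/d)^{k/2}+\lambda^2h^2\sqrt{1+mh}\Big\}.$$

**Lemma A.6.** *Let $1\le t\le j\le J$ in the Gaussian design, or $(t,j,J)=(1,0,1)$ in the gap design. For every $\ell$ and any number of rounds,*

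$$\overline{\mathbb E}H^2(P^{t-1;\ell\to J},P^{t-1;\ell\to j})\le C\varepsilon.$$

*Proof.* **Step 1: reduction to two posterior draws.** Fix $v_1,\dots,v_{t-1}$ throughout, and write $v$ for the remaining directions. By convexity of $H^2$, we may also condition on the other machines' labels and private randomness, and on the labels of machine $\ell$ with $|X_i|>1/2$. All of these are independent of $v$. The board is then a randomized function of the remaining labels, with at most $2^b$ values.

Let $\mathbf x$ be the covariates of machine $\ell$ and $D_v=\eta_J-\eta_j$. Apply Lemma A.1 given $\mathbf x$, and bound the operator norm by the Frobenius norm. It suffices to show, for each $s$, that $b(\mathbb E\,\Upsilon^2)^{1/2}\le C\varepsilon$, where

$$\Upsilon=\sum_{i=1}^mD_v(X_i,Z_i)D_{v'}(X_i,Z_i)$$

and $v,v'$ are independent draws from the posterior given $(W^s,\mathbf x)$.

**Step 2: passage to the prior.** Let $p_v$ be the law of $W^s$ given $(v,\mathbf x)$, and let $\bar p$ be its prior average. Let $\Pi$ be the law under which $\mathbf x,v,v'$ are independent. The actual law has density $\Lambda=\sum_zp_v(z)p_{v'}(z)/\bar p(z)$ with respect to $\Pi$. Two applications of Jensen's inequality give

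$$\mathbb E_\Pi\Lambda^2\le\mathbb E_\Pi\sum_z\frac{p_v(z)^2}{\bar p(z)}\le\mathbb E_\Pi\sum_z\frac{p_v(z)^2}{p_{v'}(z)}\le\mathbb E_\Pi\prod_i\Big\{1+\tfrac{16}3(\mu^s_{v,i}-\mu^s_{v',i})^2\Big\}\le e^{Cmh^3}.$$

The last step uses the independence of the observations and Lemma A.4(b). By interpolation, $\|\Lambda\|_{\lambda/(\lambda-1)}\le\|\Lambda\|_2^{2/\lambda}\le C$. Hölder's inequality now gives $(\mathbb E\,\Upsilon^2)^{1/2}\le C\|\Upsilon\|_{L^{2\lambda}(\Pi)}$.

**Step 3: moments under the prior.** Given $v,v'$, the pairs $(v_i^\top Z,v_i'^\top Z)$ are independent across $i$, with correlations $v_i^\top v_i'$. By Lemma A.4(c), the Hermite expansion of $B(4X)(\xi_J-\xi_j)/4$ in $(g_t,\dots,g_J)$ has no terms of degree below $k$. This function equals $D_v$ on $\mathcal E_J$. Mehler's formula and Lemma A.4(b) give

$$|\mathbb E_\Pi[\Upsilon\mid v,v']|\le Cmh^3\max_{i\ge t}|v_i^\top v_i'|^k+Cme^{-c/h^2}.$$

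We have $\|v_i^\top v_i'\|_q\le C\sqrt{q/d}$ and $me^{-c/h^2}\le C\lambda h^2$. So the right side has $L^{2\lambda}$ norm at most $C\varepsilon/b$.

For the centered sum, apply Rosenthal's inequality given $v,v'$. Its constant in $L^q$ is at most $Cq$. With Lemma A.4(b), this bounds the $L^{2\lambda}$ norm by

$$C\lambda\Big\{(m\,\mathbb ED_v^4)^{1/2}+(m\,\mathbb E|D_v|^{4\lambda})^{1/(2\lambda)}\Big\}\le C\lambda^2h^2\sqrt{1+mh}.\qquad∎$$

### A.4 Proof of Theorems 3.2 and 3.4 and Corollary 3.6

**Choice of scale.** For Theorem 3.2 take $J=1$ and $\sigma=\sigma_{k,1}$. For Theorem 3.4 take $J=T+1$ and $\sigma=\sigma_{k,T}$. Let $h=(\sigma N)^{1/3}\delta_n$.

Since $N\le L$ and $\sigma p\ge1$, we have $\lambda\le3\sigma p$ and $d\ge p/(2J)$. By (2), $mh^5\le(Lbp^2)^{-2}$. Since $N\ge1$ implies $m^2\ge Lbp^2$, we also have $h^2\le(Lbp^2)^{-1}$. Therefore

$$J^2L\varepsilon\le J^3Lbp\,(CkJ\sigma)^{k/2}+CJ^2\sigma^2\le Cc_0.\tag{8}$$

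The bound (7) is also at most $Cc_0$.

**The law of the board.** The event that the board has a given content is a product event in the machines' inputs. Hence the messages of round $t$ are independent given the past. The conditional law $q^j_{\ell,t}$ of the message of machine $\ell$ depends only on the past board and on that machine's level $j$. These laws have a common support, since $|\eta_j|<1$.

Suppose that $P$ and $P'$ differ in the level of one machine. Let $R_t$ be the ratio $dP'/dP$ for the first $t$ rounds, and $H_t$ the Hellinger distance between the conditional laws in round $t$. Telescoping gives

$$H^2(P,P')=2-2\mathbb E_P\sqrt{R_T}=\sum_t\mathbb E_P\big[\sqrt{R_{t-1}}\,H_t^2\big].\tag{9}$$

**Proof of Theorem 3.2.** Use the gap design, and let the protocol have any number $T$ of rounds. Put $R_{\ell,t}=\prod_{s\le t}q^1_{\ell,s}/q^0_{\ell,s}$. Let $\mathcal A_t$ be the event that all $R_{\ell,s}$ and $\prod_\ell R_{\ell,s}$ with $s\le t$ lie in $[\frac12,2]$. By (9),

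$$\sum_t\mathbb E_{P^0}\big[\mathbb I(\mathcal A_{t-1})H^2(q^0_{\ell,t},q^1_{\ell,t})\big]\le\sqrt2\,H^2(P^0,P^{0;\ell\to1}).$$

Replace each ratio $q^1_{\ell,t}/q^0_{\ell,t}$ by 1 outside $\mathcal A_{t-1}$. Apply Lemma A.2 to each machine's sequence of stopped ratios, and to the sequence of all of them in time order. If no partial product leaves $[\frac12,2]$, then by induction every $\mathcal A_t$ occurs. So Lemma A.6 and (8) give $\overline{\mathbb E}P^0(\mathcal A_T^c)\le Cc_0$.

Under $P^0$ the estimator is independent of $v_1$. The inequality $\|\widehat\beta-\Delta v_1\|<\Delta/2$ puts $v_1$ within $30^\circ$ of $\widehat\beta$, which has probability at most $1/6$. On $\mathcal A_T$ we have $dP^1/dP^0\ge1/2$. Using (7), the error under the model of level 1 is thus at least $\Delta/2$ with average probability at least $5/12-Cc_0>1/4$. Since $\Delta/2\ge c_0k^{-6}h$, the theorem follows. ∎

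**Proof of Theorem 3.4.** Use the Gaussian design. We show that the first $t$ rounds cannot distinguish level $J$ from any level $j\ge t$.

Put $R^j_{\ell,t}=\prod_{s\le t}q^j_{\ell,s}/q^J_{\ell,s}$. Let $\mathcal A_t$ be the event that all $R^j_{\ell,s}$ and $\prod_\ell R^j_{\ell,s}$ with $s\le t$ and $s\le j\le T$ lie in $[\frac12,2]$.

Fix $1\le t\le j\le T$. On $\mathcal A_{t-1}$ we have $R^j_{\ell,t-1}\ge1/2$. On the same event, the density of $P^{t-1;\ell\to J}$ with respect to $P^J$, for the first $t-1$ rounds, is

$$\prod_{\ell'\ne\ell}R^{t-1}_{\ell',t-1}\ge\tfrac14.$$

Keeping only the $t$th term of (9), we obtain

$$\mathbb E_{P^J}\big[\mathbb I(\mathcal A_{t-1})H^2(q^J_{\ell,t},q^j_{\ell,t})\big]\le6H^2(P^{t-1;\ell\to J},P^{t-1;\ell\to j}).$$

For each $j\le T$, stop the ratios $q^j_{\ell,t}/q^J_{\ell,t}$, $t\le j$, and apply Lemma A.2 as in the previous proof. Lemma A.6 and (8) give

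$$\overline{\mathbb E}P^J(\mathcal A_T^c)\le CT^2L\varepsilon\le Cc_0.$$

Suppose the error were below $\Delta_J/2$ with probability at least $3/4$ in every model. Let $\mathcal B=\{\|\widehat\beta-\beta_J\|<\Delta_J/2\}$. Since $\|\beta_J-\beta_T\|=\Delta_J$, (7) would give

$$\overline{\mathbb E}P^J(\mathcal B)\ge\tfrac34-Cc_0,\qquad\overline{\mathbb E}P^T(\mathcal B)\le\tfrac14+Cc_0.$$

But $dP^T/dP^J\ge1/2$ on $\mathcal A_T$, so $\overline{\mathbb E}P^T(\mathcal B)\ge3/8-Cc_0$. This is a contradiction for small $c_0$. Hence $\mathcal R_T\ge\Delta_J/2\ge(c_0k^{-6})^{T+1}h$. ∎

**Proof of Corollary 3.6.** The hypotheses give $n^\gamma\le L\le n$ and $m\ge C_\kappa p$, so Theorem 3.5 gives the upper bound.

For the lower bound take $k=\lceil\max(40,8/\gamma)\log n/\log p\rceil$. Since $Lbp\le n^2$ and $p\le n$, we have $(Lbp)^{2/k}\le\min(p^{1/10},n^{\gamma/2})$. For $T\le\log n$ we have $kT^4\le C_\gamma\log^5n\le C_\gamma p^{5/6}$. So for large $n$, $p\,\sigma_{k,T}\ge1$ and $\sigma_{k,T}N\ge n^{\gamma/3}$. Theorem 3.4 gives

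$$\mathcal R_T\ge(c_0k^{-6})^{T+1}n^{\gamma/9}\delta_n.$$

This exceeds $n^{\gamma/10}\delta_n$ whenever $T\le c_\gamma\log n/\log k$. ∎

## Appendix B. Proof of the upper bounds

Constants may now depend on $\kappa$. Put $\phi(u,Z)=\mathbb E[Y\mid\zeta=u,Z]\rho(u\mid Z)$. It has the sign of $u$, and Assumption 1 gives $|\phi|\le C|u|$.

### B.1 Proof of Proposition 3.1

Let $\beta'$ be a net point within $\delta_n$ of $\beta^*$. Then $Q(\beta^*)-Q(\beta')\le C\delta_n^2$. Let $r=2^j\delta_n$ with $j$ large. At most $(5\cdot2^j)^p$ net points $\beta$ satisfy $r\le\|\beta-\beta^*\|\le2r$.

For each of them, the difference between the scores of $\beta$ and $\beta'$ at one observation is bounded by 1. It has mean at most $-cr^2$ and second moment at most $Cr$. By Bernstein's inequality, the empirical difference is nonnegative with probability at most $e^{-cnr^3}=e^{-c8^jp}$. Sum over these points and over $j\ge j_0(\kappa,\alpha)$. ∎

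### B.2 Proof of Theorem 3.5

**Step 1: contraction.** Let $\Delta=\beta-\beta^*$, $\|\Delta\|\le r\le c_1$ and $h=c_1r$. With $u=hy-Z^\top\Delta$,

$$G_h(\beta)=\mathbb E\Big[Z\int\phi(u,Z)K(y)\,dy\Big],$$

so $\|G_h(\beta)\|\le Cr$. Assumption 3 gives $u\phi(u,Z)\ge2a(Z)^2u^2-C|u|^3$ for all $u$. The kernel $K$ is even and has a finite third absolute moment. Writing $Z^\top\Delta=hy-u$, we get

$$\Delta^\top G_h(\beta)\le-2\kappa^{-1}\|\Delta\|^2+C(r^3+hr).$$

Choose $c_1$ small and put $\theta^2=1-2c_1/\kappa$. If $\|\widehat G-G_h(\beta)\|\le c_1r$, then

$$\|\Delta+c_1\widehat G\|^2\le(1-4c_1/\kappa)\|\Delta\|^2+Cc_1^2r^2\le\theta^2r^2.\tag{10}$$

By Proposition 3.1, we can choose $C_0$ so that the rounded $\beta^{(0)}$ satisfies $\|\beta^{(0)}-\beta^*\|\le r_0$ with probability at least $0.9$. We have $r_0\le c_1$ when $m\ge C_\kappa p$.

Now fix a step $i$, in a round that starts at $i_0$. Condition on machine 1 and the earlier groups, and suppose that $\|\beta^{(i')}-\beta^*\|\le r_{i'}$ for all $i'\le i$. The group $\mathcal G_i$ is independent of this history.

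**Step 2: bias.** If $k=1$, then $\widehat G_i$ is unbiased for $G_{h_i}(\beta^{(i)})$. Otherwise its mean is the Taylor polynomial of $G_{h_i}$ of degree $k-1$ about $\beta^{(i_0)}$, evaluated at $\beta^{(i)}$. In that case $\|e\|\le2c_1^{-1}\sqrt{k/k_0}$.

Both $K$ and $yK(y)$ have Fourier transforms supported in $[-1,1]$. By Bernstein's inequality for such functions, differentiation does not increase their $L^q$ norms. Using $yK^{(j)}=(yK)^{(j)}-jK^{(j-1)}$, we find

$$\Big|\mathbb E\Big[\frac1hK^{(j)}\Big(\frac{X+Z^\top\beta}h\Big)Y\,\Big|\,Z\Big]\Big|\le C(j+1)\big(h+|Z^\top(\beta-\beta^*)|\big).\tag{11}$$

Insert (11) in the integral form of the Taylor remainder, and apply Hölder's inequality to the $k+2$ sub-Gaussian factors. The bias has norm at most

$$r_{i_0}\|e\|^k\frac{k(C\sqrt k)^{k+2}}{k!}\le r_i\sqrt k\Big(\frac C{\sqrt{k_0}}\Big)^k\le\frac{c_1r_i}3,$$

if $k_0$ is large.

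**Step 3: variance.** Given the sampled indices, (11) gives $\|\mathbb EU\|\le C^{j+1}r_{i_0}$. The bound $\|K^{(j)}\|_2\le C$ gives $\mathbb E\|U-\mathbb EU\|^2\le C^{j+1}p/(mh_i)$. Also $r_{i_0}^2\le Cp/(mh_i)$, because $h_ir_{i_0}^2\le r_0^3$.

The average of $(p^je_{a_1}\cdots e_{a_j})^2$ over the indices is $(p\|e\|^2)^j$. So for large $C_1$, one machine's contribution has second moment at most $(C_1pk)^kp/(mh_i)$ if $k\ge k_0$, and at most $Cp/(mh_i)$ if $k=1$.

Since $S_i\ge S_{i_0}k^{-3/2}\ge S_{i_0}^{1/2}$, both bounds are at most $CS_i^{1/4}p/(mh_i)$. Moreover $p/(mh_i)\le Cr_i^2L/S_i$. Averaging over the group gives

$$\mathbb E\|\widehat G_i-\mathbb E\widehat G_i\|^2\le Cr_i^2S_i^{-1/4}.$$

By Chebyshev's inequality, the deviation exceeds $c_1r_i/3$ with probability at most $CS_i^{-1/4}$. Choose $S_*$ so large that these probabilities sum to at most $0.1$ and the group sizes sum to at most $L-1$.

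The multipliers and $\mathbb E\|U\|^2$ are at most $n^C$. Clipping and rounding $U$ to $C\log n$ bits per coordinate therefore changes every $\widehat G_i$ by at most $c_1r_i/3$, except with probability $0.05$. By (10) and induction, the final error is at most $r_I\le C_0S_*^{1/3}\delta_n$ with probability at least $3/4$.

**Step 4: number of rounds.** The largest integer $k$ in line 1 satisfies $k+1\ge c(\log S_{i_0}/\log p)^{1/2}$. So every round except the last lowers $\log S_{i_0}$ by at least $c\log(2+\log S_{i_0}/\log p)$.

Put $y=2+\log L/\log p$. While $\log S_{i_0}\ge y^{-1/2}\log L$, this decrease is at least $c\log y$. At most $1+Cy^{-1/2}\log L$ rounds remain afterwards. With the initial round, the total is at most $2+C\log L/\log y$. ∎

### B.3 Proof of Proposition 3.7

Fix $T$ with $3^{-T}\le\gamma/3$, and use a fresh group of $\lfloor L/T\rfloor$ machines in each round. Suppose that the current estimate $\bar\beta$ is within $r\le2$ of $\beta^*$. Initially $\bar\beta=0$ and $r=1$.

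Each machine in the group takes its first $m'=\min\{m,\lceil1/r\rceil\}$ observations. It sends those with $|X+Z^\top\bar\beta|\le Cr\log n$, rounded to $C\log n$ bits per coordinate. By the density bound and Chernoff's inequality, there are at most $C\log n$ of them, except with probability $n^{-2}$.

For any fixed $\beta$ within $r$ of $\bar\beta$, consider the difference between the scores of $\beta$ and $\bar\beta$ at one observation. The server computes it from the rounded values, or sets it to zero if the observation was not sent. By Assumption 1, the result is correct except with probability $n^{-2}$. The mean and variance bounds in Section B.1 therefore remain valid.

Apply that argument to $\Theta=\{\beta:\|\beta\|\le1,\ \|\beta-\bar\beta\|\le r\}$. With probability at least $1-1/(5T)$, the new error is at most

$$C\{p/(Lm')\}^{1/3}\le C\max\{\delta_n,(pr/L)^{1/3}\}.$$

Since $L\ge pm^2$, we have $(p\delta_n/L)^{1/3}\le\delta_n$. After $T$ rounds the error is thus at most $C\max\{\delta_n,(p/L)^{(1-3^{-T})/2}\}$. Finally, $(p/L)^{1/2}\le n^{-\gamma/6}\delta_n$ and $(L/p)^{3^{-T}/2}\le n^{\gamma/6}$, so this is at most $C\delta_n$. ∎
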